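\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\one}{\mathbf 1}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}
\title{Affine maps on $CAT(\kappa)$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

We study how an affine map constrains the geometry of a singular
space with an upper curvature bound. As in \cite{LS}, the Lipschitz
condition is part of the definition.

\begin{defn}
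A map between geodesic spaces is affine if it is Lipschitz and sends
geodesics of constant speed to geodesics of constant speed. It is a
dilation if it multiplies all distances by the same factor
$\lambda\ge0$.
\end{defn}

Dilations, linear maps and projections of products are affine, and one
would like to build all affine maps from these. For real valued maps
on geodesically complete spaces this was done in \cite{AB}. For an
arbitrary $CAT(\kappa)$ space $X$, Lytchak and Schroeder \cite{LS}
showed that the affine functions modulo constants form a Hilbert space.
If $H$ is its dual and $F:X\to H$ is the evaluation map, they proved that
$$\tilde d(x,y)=\sqrt{d(x,y)^2-\|F(x)-F(y)\|^2}$$
is a pseudometric. So $X$ embeds isometrically into $Y\times H$, where
$Y=X/\tilde d$. They also proved that the completion of $Y$ is $CAT(0)$
if $X$ is, and left open whether other curvature bounds pass to $Y$.

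Our first result answers this question. We say that a geodesic space,
complete or not, satisfies the \emph{$CAT(\kappa)$ comparison} if its
triangles (of perimeter $<2\pi/\sqrt\kappa$, when $\kappa>0$) are
\emph{thin}, that is, no thicker than their comparison triangles. Its
completion is then $CAT(\kappa)$ in the sense of \cite{BH}.

\begin{thm}\label{thmA}
Let $\kappa\in\R$ and let $X$ be a $CAT(\kappa)$ space. Then the factor
$Y$ of the canonical embedding $X\to Y\times H$ satisfies the
$CAT(\kappa)$ comparison.
\end{thm}

The second result extends the embedding theorem, together with the
curvature bound, from functions to maps with curved targets. It says
that such a map is a direct integral of dilations.

\begin{thm}\label{thmB}
Let $X$ be a $CAT(0)$ space and $\kappa=0$, or let $\kappa>0$ and let $X$
be a $CAT(\kappa)$ space in which all distances are less than
$\pi/\sqrt\kappa$. Let $f$ be an $L$-Lipschitz affine map from $X$ to a
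$CAT(\kappa')$ space, for any $\kappa'$. Then there is a unique family of
finite Borel measures $\mu_{x,y}$ on $[0,L]$, $x,y\in X$, with the
following properties.
\begin{enumerate}
\item $d(x,y)^2=\int d\mu_{x,y}$ and
$d(f(x),f(y))^2=\int\lambda^2\,d\mu_{x,y}(\lambda)$.
\item For each Borel set $B$, the function $d_B(x,y)=\sqrt{\mu_{x,y}(B)}$
is a pseudometric. The projection onto $X_B=X/d_B$ is affine, and $X_B$
satisfies the $CAT(\kappa)$ comparison.
\item If $B\cap B'=\emptyset$, then every function on $X$ which is
Lipschitz for both $d_B$ and $d_{B'}$ is constant.
\end{enumerate}
\end{thm}

Thus every Borel partition of $[0,L]$ gives an isometric embedding of $X$
into $X_{B_1}\times\dots\times X_{B_n}$, and the stretching of $f$ on the
$i$-th factor lies between $\inf B_i$ and $\sup B_i$. Property (3)
excludes diagonal embeddings. For $f=F$ the measures live on $\{0,1\}$
and one recovers $X\to Y\times H$. We assume neither local compactness
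nor finite dimension. If geodesics extend, the embeddings are onto:

\begin{cor}\label{corC}
Let $f$ be an affine map from a geodesically complete $CAT(0)$ space $X$
to a $CAT(\kappa')$ space. Then $X=X_B\times X_{[0,L]\setminus B}$ for
every $B$. In particular $f$ is a dilation if $X$ is irreducible. If $X$
is proper, then $X=X_1\times\dots\times X_n$ and
$d(f(x),f(y))^2=\sum\lambda_i^2\,d(x_i,y_i)^2$ for some $\lambda_i\geq0$.
\end{cor}

\begin{rem}
The Riemannian model of Corollary \ref{corC} is due to Vilms \cite{V}.
Bennett, Mooney and Spatzier \cite{BMS} proved the splitting of $f$ when
$X$ is proper, geodesically complete and has a geometric group action,
and the target is $CAT(0)$. They asked about $CAT(\kappa)$ spaces, or at
least about $CAT(\kappa)$ targets. Under the same assumptions on $X$,
Lenze \cite{Le} determined when all affine maps to metric spaces are
dilations. By \cite[Section 3]{Le}, the Lipschitz condition in Corollary
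\ref{corC} follows from continuity. The analogue of Theorem \ref{thmA}
for lower curvature bounds in finite dimensions is due to Lange and
Stadler \cite{LSt}.
\end{rem}

\begin{rem}
Between $CAT(0)$ spaces one can dispense with continuity. If $f:X\to Z$
preserves geodesics of constant speed, its graph is convex in
$X\times Z$. Theorem \ref{thmB}, applied to the projection from the
closure of the graph to $Z$, writes $d(x,y)^2$ and $d(f(x),f(y))^2$ as
the integrals of $1-\lambda^2$ and $\lambda^2$ against the same measures.
\end{rem}

\begin{rem}
In a general $CAT(\kappa)$ space with $\kappa>0$, Theorem \ref{thmB}
applies to all closed balls of radius $<\pi/(2\sqrt\kappa)$. We have not
proved that the $d_B$ extend to pseudometrics on the whole space.
Theorem \ref{thmA} has no such restriction.
\end{rem}

\begin{ex}
Let $X$ be the space of $L^2$-maps from $[0,1]$ to the hyperbolic plane,
and let $f$ be its inclusion into the $L^2$-space with weight $t^2$. Then
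$d\mu_{x,y}=d(x(t),y(t))^2dt$. So the integral cannot be replaced by a sum.
\end{ex}

\begin{ex}
The identity from the Euclidean plane to a non-Euclidean normed plane is
affine and has no such decomposition. So the assumption on the target
cannot be dropped.
\end{ex}

The difficulty in both theorems is that the factors need not embed into
$X$, not even locally. We proceed as follows. Differences $q$ of squares
of suitable affine pseudometrics play the role of parallel symmetric
tensors. They obey a first variation formula (section 3). We then measure
the Lipschitz constant of $\frac12(q(x,\cdot)-q(y,\cdot))$ along the
geodesic $xy$. Its square, as a function of $x$ and $y$, turns out to be
the square of the tensor $q$. This gives a product and a spectral theorem
(section 4). The factors defined by spectral projections inherit the
curvature bound locally (section 5), and for $Y$ the bound is made global
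by shortening closed curves (section 6).

For $q=d^2$ the functions $q(x,\cdot)-q(y,\cdot)$ are those of the
quasilinearization of Berg and Nikolaev \cite{BN}. Lytchak \cite{Ly} has
used them to linearize given product decompositions.

\section{Preliminaries}

Geodesics are minimizing and have constant speed, and segments are defined
on $[0,1]$. As in \cite{LS}, $CAT(\kappa)$ spaces are complete and
geodesic. Our general references are \cite{BH} and \cite{AKP}.

A function $D$ on $X\times X$ is \emph{homogeneous} if
$D(\gamma(s),\gamma(t))=|s-t|\,D(\gamma(0),\gamma(1))$ for all geodesics
$\gamma$. We call $D(\gamma(0),\gamma(1))$ the $D$-speed of $\gamma$. A
homogeneous pseudometric $D\le Cd$ is called \emph{affine}. The quotient
$X/D$ is then geodesic. To verify the $CAT(\kappa)$ comparison in $X/D$
it is enough to consider images of triangles of $X$. Indeed, a point on
any geodesic between $[y]$ and $[z]$ (of length $<\pi/\sqrt\kappa$) spans
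a degenerate triangle with them, and hence lies on the image of $yz$.

We call $X$ \emph{tame} in the following two cases:
\begin{itemize}
\item $X$ is $CAT(0)$; then we set $\kappa=0$ and $K(\theta)=1$.
\item $X$ is $CAT(1)$ and $\diam X<\pi/2$; then we set $\kappa=1$ and
$K(\theta)=\theta/\sin\theta$.
\end{itemize}
In sections 3--5 the space $X$ is tame. Balls in $X$ are convex, and
geodesics are unique and depend on their endpoints in a Lipschitz way.
The letter $C$ denotes varying constants, uniform on bounded sets.

By $\|\varphi\|$ we denote the optimal Lipschitz constant of $\varphi$,
and by $\lip_p\varphi$ the infimum of its Lipschitz constants on
neighborhoods of $p$. The tangent cone $T_p$ is a $CAT(0)$ space, and
$\log_p:X\to T_p$ sends $z$ to the initial velocity of the geodesic
$t\mapsto z_t$ from $p$ to $z$. We have
$d(\log_pa,\log_pb)=\lim_{t\to0}d(a_t,b_t)/t$. Since approximate
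midpoints are close to midpoints, the rescaled geodesics $a_tb_t$
converge to the geodesic between $\log_pa$ and $\log_pb$. Angle
comparison gives
$$\lip_z\log_p\le K(d(p,z)).$$
If $\varphi$ has directional derivatives at $p$, they define
$d_p\varphi:T_p\to\R$ with $\|d_p\varphi\|\le\lip_p\varphi$.

The space $\cA(X)$ of affine functions modulo constants, with the norm
$\|\cdot\|$, is a Hilbert space \cite[Corollary 4.4]{LS}. We write
$(\cdot,\cdot)$ for its scalar product. For $\ell\in\cA(X)$ we have
$d_p\ell\in\cA(T_p)$ and $\ell=\ell(p)+d_p\ell\circ\log_p$. Hence
$\|d_p\ell\|=\|\ell\|$ for all $p$ if $X$ is $CAT(0)$.

For a continuous function $u$ of one variable, $u''(t)$ stands for
$\liminf_{h\to0}(u(t+h)+u(t-h)-2u(t))/h^2$. The maximum principle holds
for this derivative.

\section{Affine pseudometrics}

\begin{defn}
Let $\cP=\cP(X)$ be the set of squares $q=D^2$ of affine pseudometrics
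for which there is a constant $C$ with
\begin{equation}\label{CN}
q(z,\beta(s))\le(1-s)q(z,a)+s\,q(z,b)-s(1-s)q(a,b)+Cr^4
\end{equation}
for all $z,a,b\in X$ and $s\in[0,1]$. Here $\beta$ is the geodesic from $a$
to $b$ and $r=\diam\{z,a,b\}$. The elements of the vector space
$\cQ=\cP-\cP$ are called forms. We set $\one=d^2$ and
$|q|=\sup|q(x,y)|/d(x,y)^2$.
\end{defn}

If $f$ is an affine map to a space with the $CAT(\kappa')$ comparison,
then $d(f(x),f(y))^2$ belongs to $\cP$. For small $r$ this follows from
the comparison, and for the other $r$ by enlarging $C$. If \eqref{CN}
holds with $C=0$, then $X/D$ satisfies the $CAT(0)$ comparison.

The next lemma reduces long thin triangles to small ones.

\begin{lem}\label{strip}
Let $D\geq0$ be symmetric and homogeneous, and let $q=D^2$ satisfy
\eqref{CN}. Let $x,y,y'\in X$ with $0<\varepsilon=d(y,y')\le1$. Put
$n=\lfloor1/\varepsilon\rfloor$, $\delta=1/n$, and let $w$ be the point
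with parameter $\delta$ on the geodesic from $y$ to $x$. Then
$$q(x,y')-q(x,y)\ge\frac{q(w,y')-q(w,y)-q(y,y')}{\delta}-C\varepsilon^2.$$
\end{lem}

\begin{proof}
In a quadrilateral of diameter $r$, the sum of $q$ over the diagonals
exceeds the sum over the sides by at most $Cr^4$. To see this, estimate
$q(m,m')\ge0$ for the midpoints $m,m'$ of the diagonals by three
applications of \eqref{CN}.

Let $y_i,y_i'$ be the points with parameter $i\delta$ on the geodesics
from $x$ to $y,y'$. Put $S_{i,j}=q(y_i,y_j')$, $R=q(x,y)$ and
$R'=q(x,y')$. Since $d(y_i,y_i')\le C\delta$, we have
\begin{align*}
S_{i+1,i}+S_{i,i+1}&\le S_{i,i}+S_{i+1,i+1}+\delta^2(R+R')+C\delta^4
&&(0\le i<n),\\
S_{i+1,i}+S_{i-1,i}&\ge2S_{i,i}+2\delta^2R-C\delta^4&&(0<i<n).
\end{align*}
Subtract the sum of the second inequalities from the sum of the first.
As $S_{0,0}=0$ and $S_{1,0}=\delta^2R$, we obtain
$S_{n-1,n}-S_{n,n}-\delta^2R\le\delta(R'-R)+C\delta^3$, which is the claim.
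\end{proof}

\begin{cor}\label{triangle}
Assume in addition that $D\le Cd$ and that $D$ satisfies the triangle
inequality up to an error $Cr^3$ on triples of diameter $r$. Then $D$ is
a pseudometric.
\end{cor}

\begin{proof}
The assumption gives $q(w,y')\ge(D(w,y)-D(y,y'))^2-C\varepsilon^4$. Hence
$q(x,y')-q(x,y)\ge-2D(x,y)D(y,y')-C\varepsilon^2$, and likewise with
$y,y'$ exchanged. So along a geodesic $\beta$ of $D$-speed $b$ the
function $u=q(x,\beta(\cdot))$ is Lipschitz and $|u'|\le2b\sqrt u$.
Therefore $\sqrt u$ is $b$-Lipschitz.
\end{proof}

We now pass to tangent cones. Let $q=D^2\in\cP$ and $r=\diam\{p,a,b\}$.
Two applications of \eqref{CN} give $q(a_s,b_s)\le s^2q(a,b)+Cr^4$.
Iterating this with $s\in[\frac12,1]$ we get
\begin{equation}\label{mono}
q(a_s,b_s)/s^2\le q(a_t,b_t)/t^2+Ct^2r^4\qquad(0<s\le t\le1).
\end{equation}
So $q_p(\log_pa,\log_pb)=\lim_{t\to0}q(a_t,b_t)/t^2$ exists. It extends to
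an element $q_p=D_p^2$ of $\cP(T_p)$ with $q_p(tv,tw)=t^2q_p(v,w)$, for
which \eqref{CN} holds with $C=0$. Clearly $q_p(0,\log_pz)=q(p,z)$.

In $T_p/D_p$ the comparison angle at $0$ between $sv$ and $tw$ is monotone
in $s$ and $t$ and constant for $s=t$. Hence it is constant, and $T_p/D_p$
is a Euclidean cone with the $CAT(0)$ comparison. In particular, for the
midpoint $m$ of $v$ and $w$,
\begin{equation}\label{cone}
q_p(v,w)=2q_p(0,v)+2q_p(0,w)-4q_p(0,m).
\end{equation}
Put
$$\langle v,w\rangle_q=\tfrac12\big(q_p(0,v)+q_p(0,w)-q_p(v,w)\big).$$
The function $\langle v,\cdot\rangle_q$ is $-D_p(0,v)$ times the Busemann
function of the ray through $v$. It is positively homogeneous, concave and
$D_p(0,v)$-Lipschitz for $D_p$. If $0$ is the midpoint of $v$ and $v^-$,
concavity gives
\begin{equation}\label{opp}
\langle v,w\rangle_q+\langle v^-,w\rangle_q\le0.
\end{equation}

\begin{lem}\label{first}
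Let $q\in\cP$, $r=\diam\{p,x,z\}$ and $d(p,z)\le1$. Then
\begin{align}
q(x,z)&\ge q(x,p)+q(p,z)-2\langle\log_px,\log_pz\rangle_q-Cr^4,\label{near}\\
q(x,z)&\ge q(x,p)-2\langle\log_px,\log_pz\rangle_q-Cd(p,z)^2.\label{far}
\end{align}
Moreover $d_p\,q(x,\cdot)=-2\langle\log_px,\cdot\rangle_q$.
\end{lem}

\begin{proof}
Inequality \eqref{near} is \eqref{mono} with $t=1$ and $s\to0$. Inserting
it into Lemma \ref{strip}, with $y=p$ and $y'=z$, gives \eqref{far}. This
bounds the directional derivatives from below. For the upper bound we may
assume $D(x,p)>0$. From $D(x,z_t)\le D(x,x_{Mt})+D(x_{Mt},z_t)$ we get
$$\limsup_{t\to0}\frac{D(x,z_t)-D(x,p)}t
\le D_p(M\log_px,\log_pz)-MD(x,p).$$
As $M\to\infty$ the right side tends to
$-\langle\log_px,\log_pz\rangle_q/D(x,p)$.
\end{proof}

By linearity $q_p$ and $\langle\cdot,\cdot\rangle_q$ are defined for all
forms. Equation \eqref{cone} and the formula for the derivative remain true.

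\section{The algebra of forms}

For the moment let $X$ be separable. For a form $q$ put
$$k^q_{xy}=\tfrac12\big(q(x,\cdot)-q(y,\cdot)\big).$$
By Lemma \ref{first}, and modulo constants,
\begin{equation}\label{dk}
d_pk^q_{xy}=\langle\log_py,\cdot\rangle_q-\langle\log_px,\cdot\rangle_q
=k^{q_p}_{\log_px\,\log_py}.
\end{equation}
Let $\gamma$ be the geodesic from $x$ to $y$, with forward and backward
velocities $\gamma'(t),\gamma^-(t)\in T_{\gamma(t)}$. Set
$\ell^t_q=\langle\gamma'(t),\cdot\rangle_q$. The following lemma is a
relative of the statements on absolute gradients along geodesics in
\cite{LS} and \cite{LSt}.

\begin{lem}\label{key}
There is a number $N_q(x,y)$ such that for almost all $t$ the function
$\ell^t_q$ is affine, equals $d_{\gamma(t)}k^q_{xy}$ and has norm
$N_q(x,y)$. For every $p$,
\begin{equation}\label{lipk}
\lip_pk^q_{xy}\le K\big(\max_td(p,\gamma(t))\big)\,N_q(x,y).
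\end{equation}
If $X$ is $CAT(0)$ and $\ell\in\cA(X)$, then
$\|\ell^t_q+d_{\gamma(t)}\ell\|=\|k^q_{xy}+\ell\|$ for almost all $t$.
\end{lem}

\begin{proof}
Let first $q\in\cP$. For almost all $t$, the functions
$q(z,\gamma(\cdot))$ are differentiable at $t$ for all $z$ in a countable
dense set. For such $t$, Lemma \ref{first} shows
$\langle\gamma^-(t),\cdot\rangle_q=-\ell^t_q$. So $\pm\ell^t_q$ are both
concave, and $\ell^t_q$ is affine. By \eqref{dk} it equals
$d_{\gamma(t)}k^q_{xy}$. These statements pass to all forms. Integrating
the derivative of $q(\gamma(\cdot),z)$ we find
\begin{equation}\label{integral}
k^q_{xy}=\int_0^1\ell^t_q\circ\log_{\gamma(t)}dt.
\end{equation}

Apply this to the part of $\gamma$ over an interval $I$ of length $h$ and
differentiate at $\gamma(s)$. For almost all $s\in I$ we get
$$\|\ell^s_q\|\le K(h\,d(x,y))\,\frac1h\int_I\|\ell^t_q\|\,dt.$$
The integrand is bounded and, by separability, measurable. Its means over
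the two halves of $I$ thus differ by $O(h^2)$. So its primitive has second
differences $O(h^3)$ and is linear. Hence $\|\ell^t_q\|$ is almost
everywhere constant, and \eqref{integral} implies \eqref{lipk}.

Finally let $X$ be $CAT(0)$. Up to a constant, $k^q_{xy}+\ell$ is the
integral of $(\ell^t_q+d_{\gamma(t)}\ell)\circ\log_{\gamma(t)}$. So for
almost all $s$
$$\|\ell^s_q+d_{\gamma(s)}\ell\|\le\|k^q_{xy}+\ell\|
\le\int_0^1\|\ell^t_q+d_{\gamma(t)}\ell\|\,dt,$$
which forces equality almost everywhere.
\end{proof}

The function $N_q$ is symmetric, homogeneous and at most $Cd$. For an open
ball $U$ and $x,y\in U$, let $N^U(x,y)$ be the Lipschitz constant of
$k^q_{xy}$ on $U$. Since $k^q_{xy}+k^q_{yz}=k^q_{xz}$, this is a
pseudometric. Lemma \ref{key} and \eqref{dk} give
\begin{gather}
N_q\le N^U\le K(\diam U)\,N_q\quad\text{on }U,\label{NU}\\
N_{q_p}(\log_px,\log_py)\le K\big(\max_td(p,\gamma(t))\big)\,N_q(x,y).
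\label{Nlog}
\end{gather}

\begin{prop}\label{square}
For every form $q$ we have $N_q^2\in\cP$ and $(N_q^2)_p=N_{q_p}^2$. The
constant in \eqref{CN} can be taken to be $C_0\kappa\sup(N_q/d)^2$, with
$C_0$ universal.
\end{prop}

\begin{proof}
We first show that $N_q(p,z)=N_{q_p}(0,u)$ for $u=\log_pz$. The inequality
$\ge$ follows from \eqref{Nlog} for the pair $p,z_t$ as $t\to0$. For the
converse write
$$\tfrac12q(p,\cdot)=\big(k^{q_p}_{0\,tu}+\tfrac12q_p(tu,\cdot)\big)\circ\log_p.$$
The differential of the left side at $z_t$ is $t\ell^t_q$ for almost all
$t$. Since $\lip_{tu}q_p(tu,\cdot)=0$, we get
$tN_q(p,z)\le K(t\,d(p,z))\,tN_{q_p}(0,u)$. Let $t\to0$.

Now let $z,a,b,\beta,r$ be as in \eqref{CN}, and let $U$ be the ball of
radius $2r$ around $z$. Choose $p=\beta(s)$ with $s$ as in Lemma
\ref{key}. Put $\ell=\ell^s_q\in\cA(T_p)$ and $\psi=k^{q_p}_{0\,u}$, where
$u=\log_pz$. We apply the last statement of Lemma \ref{key} in the
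$CAT(0)$ space $T_p$. It expresses the numbers $\|\psi+c\ell\|$, for any
finite set of values $c$, as norms $\|\ell'+c\,d_v\ell\|$ in one Hilbert
space. Hence $\|\psi+c\ell\|^2$ is a quadratic polynomial in $c$. Its
leading coefficient is $\|\ell\|^2=N_q(a,b)^2$ and its constant term is
$N_q(p,z)^2$. By \eqref{dk} we have $d_pk^q_{az}=\psi+s\ell$ and
$d_pk^q_{bz}=\psi-(1-s)\ell$. Therefore
\begin{align*}
N_q(p,z)^2+s(1-s)N_q(a,b)^2
&=(1-s)\|\psi+s\ell\|^2+s\|\psi-(1-s)\ell\|^2\\
&\le(1-s)N^U(a,z)^2+sN^U(b,z)^2.
\end{align*}
By \eqref{NU} and the continuity of $N^U$, this gives \eqref{CN} for
$N_q^2$ and all $s$, with the stated constant. By \eqref{NU} and Corollary
\ref{triangle}, $N_q$ is a pseudometric.

Finally, $N_{q_p}^2$ satisfies \eqref{CN} with $C=0$ and scales
quadratically under the dilations of $T_p$. So it obeys \eqref{cone}, as
does $(N_q^2)_p$. The two agree on all pairs $(0,u)$, hence everywhere.
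\end{proof}

We obtain a commutative bilinear product on $\cQ$ by
$$(q*q')(x,y)=\tfrac14\big(N_{q+q'}^2-N_{q-q'}^2\big)(x,y)
=(\ell^t_q,\ell^t_{q'})\quad\text{for almost all }t.$$
It commutes with the passage to tangent cones. We now represent it by
operators. Say that pairs $(a_n,b_n)$ \emph{represent} a unit vector
$\ell\in\cA(X)$ if $(\ell(b_n)-\ell(a_n))/d_n\to1$, where $d_n=d(a_n,b_n)$.

\begin{lem}\label{operator}
Let $X$ be $CAT(0)$. For each form $q$ there is a bounded self-adjoint
operator $Q$ on $\cA(X)$ such that
$$\|k^q_{a_nb_n}/d_n-Q\ell\|\to0,\qquad q(a_n,b_n)/d_n^2\to(Q\ell,\ell)$$
whenever $(a_n,b_n)$ represent $\ell$. The map $q\mapsto Q$ is linear and
preserves positivity. It sends $\one$ to the identity and $q*q$ to $Q^2$.
\end{lem}

\begin{proof}
Let $\gamma$ be a geodesic from $x$ to $y$ and $p=\gamma(t)$. Let
$\xi_n\in\cA(T_p)$ be the vector with
$(g,\xi_n)=(g(\log_pb_n)-g(\log_pa_n))/d_n$ for all $g\in\cA(T_p)$. Then
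$\|\xi_n\|\le1$ and $(d_p\ell,\xi_n)=(\ell(b_n)-\ell(a_n))/d_n$. Hence
$\|\xi_n-d_p\ell\|\le\varepsilon_n$, where $\varepsilon_n\to0$ does not
depend on $p$.

Put $k_n=k^q_{a_nb_n}/d_n$. For almost all $t$ we have
$(k_n\circ\gamma)'(t)=(\ell^t_q,\xi_n)$ by \eqref{dk}. By Lemma \ref{key}
and polarization, $(\ell^t_q,d_{\gamma(t)}\ell)$ is almost everywhere
equal to a constant $c$. So
$|(k_n\circ\gamma)'-c|\le\varepsilon_nN_q(x,y)$. It follows that $k_n$
converges in norm, modulo constants, to an affine function $Q\ell$ with
$$Q\ell(y)-Q\ell(x)=(\ell^t_q,d_{\gamma(t)}\ell)\quad\text{for almost all }t.$$
This formula shows that $Q$ extends to a bounded linear operator.

Let $(a_n',b_n')$ represent $\ell'$. As above,
$(g(b_n')-g(a_n'))/d_n'\to(g,\ell')$ for all $g\in\cA(X)$. Hence
$$\frac{k^q_{a_nb_n}(b_n')-k^q_{a_nb_n}(a_n')}{d_nd_n'}\to(Q\ell,\ell').$$
The left side is symmetric in the two pairs, so $Q$ is self-adjoint. For
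equal pairs it is $q(a_n,b_n)/d_n^2$. Finally
$(q*q)(a_n,b_n)/d_n^2=\|k_n\|^2\to\|Q\ell\|^2$.
\end{proof}

Return to a tame $X$. Let $\gamma$ join $x\ne y$ and choose $p=\gamma(t)$
such that $h=\ell^t_\one$ is affine. Assign to a form $q$ the operator $Q$
of $q_p$ on $\cA(T_p)$. This assignment has the properties listed at the
end of Lemma \ref{operator}. The constant pair $(0,\gamma'(t))$ represents
$h/\|h\|$, so
\begin{equation}\label{state}
Qh=\ell^t_q,\qquad q(x,y)=(Qh,h).
\end{equation}
In particular $\one$ is a unit, $|q*q'|\le|q|\,|q'|$, and $q*q\le|q|\,q$
if $q\ge0$.

If $X$ is not separable, define $N_q(x,y)$ as the supremum of its values
in the separable closed convex subsets $X'\ni x,y$. These values increase
with $X'$, by \eqref{NU} applied to short subsegments. So $N_q^2\in\cP$
with the same constants, and \eqref{NU} persists. Given countably many
forms and points, there is an $X'$ containing the points on which all the
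suprema for these forms are attained. Indeed, add subsets which realize
the suprema for a countable dense set of pairs, take the closed convex
hull, and repeat countably often. In this way the algebraic statements
above extend to all tame spaces, and in the remaining proofs of this
section we may assume that $X$ is separable.

\begin{prop}\label{spectral}
Let $a\ge0$ be a form, $a^0=\one$ and $a^{n+1}=a*a^n$. There are unique
measures $\nu_{x,y}$ on $[0,|a|]$ with moments $a^n(x,y)$. For a bounded
Borel function $\varphi$, the function
$\varphi(a)(x,y)=\int\varphi\,d\nu_{x,y}$ is a form, and
$\varphi(a)*\varphi(a)=\varphi^2(a)$. In particular every nonnegative form
is a square and belongs to $\cP$, with $C=0$ if $\kappa=0$.
\end{prop}

\begin{proof}
Take for $\nu_{x,y}$ the spectral measure of the operator of $a$ at the
vector $h$ in \eqref{state}. The claims hold for polynomials $\varphi$.
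A Borel function $0\le\varphi\le1$ can be approximated, in $L^1$ of
finitely many of the measures, by squares of polynomials bounded by $1$.
For these squares the conditions defining $\cP$ hold with uniform
constants. Each condition involves finitely many points, so
$\varphi(a)\in\cP$. Hence $\varphi(a)$ is a form for all bounded $\varphi$.

The map $q\mapsto N_q(x,y)$ is a seminorm. Splitting $\psi$ into its
positive and negative parts and using $q*q\le|q|\,q$, we get
$$N_{\psi(a)}(x,y)^2\le4\sup|\psi|\int|\psi|\,d\nu_{x,y}.$$
So the identity $\varphi(a)*\varphi(a)=\varphi^2(a)$ survives the
approximation.
\end{proof}

\begin{cor}\label{loglip}
Let $q=D^2\in\cP$ and let $\gamma$ join $x$ and $y$. Then
\begin{gather*}
D_p(\log_px,\log_py)\le K\big(\max_td(p,\gamma(t))\big)\,D(x,y),\\
|k^q_{xy}(z)-k^q_{xy}(z')|\le\tfrac\pi2\,D(x,y)D(z,z').
\end{gather*}
\end{cor}

\begin{proof}
Since $q$ is a square, the first inequality is \eqref{Nlog}. The second
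follows from the first and \eqref{integral}.
\end{proof}

A form $e$ with $e*e=e$ is called a \emph{projection}. Then $\one-e$ is a
projection too, and we write $d_1=\sqrt e$ and $d_2=\sqrt{\one-e}$. There
need not be any nontrivial segment on which $d_2$ vanishes. The next lemma
shows that there are enough segments on which it almost does.

\begin{lem}\label{stairs}
Let $g$ be a map from $X$ to a metric space which is $M$-Lipschitz for
$d_1$, and let $\Lambda:X\to[0,\infty)$. Assume that for each $p$ and each
$\Lambda'>\Lambda(p)$ there is $\eta>0$ such that
$$d(g(y),g(y'))\le\Lambda'd(y,y')$$
whenever $y,y'$ are $\eta$-close to $p$ and $d_2(y,y')\le\eta\,d(y,y')$.
Then for every geodesic $\gamma$ of $d_1$-speed $c$, the curve
$g\circ\gamma$ has speed at most $c\Lambda(\gamma(t))$ at almost all $t$.
\end{lem}

\begin{proof}
We may assume $c>0$. Let $t$ be such that $g\circ\gamma$ has a metric
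speed $\sigma$ at $t$ and $h=\ell^t_\one$ is affine. Put $p=\gamma(t)$ and
$v=\gamma'(t)$. The function $h$ has its maximal slope on the line through
$v$, so this line splits off $T_p$ by \cite[Lemma 4.1]{LS}. Denote the
translations along it by $w\mapsto w+sv$. For $s\ge0$ the midpoint of $w$
and $sv$ is $\frac12(w+sv)$. So for any form $q$, \eqref{cone} gives
$q_p(0,w+sv)=q_p(0,w)+2s\,\ell^t_q(w)+s^2q_p(0,v)$. Using \eqref{cone} once
more, we get for $s,s'\ge0$
\begin{multline}\label{transl}
q_p(a+sv,b+s'v)\\
=q_p(a,b)+2(s'-s)\big(\ell^t_q(b)-\ell^t_q(a)\big)+(s'-s)^2q_p(0,v).
\end{multline}

The operator $E$ of $e$ is an orthogonal projection, and
$\ell=\ell^t_e=Eh$ has norm $c$. Represent $\ell/c$ by pairs $(a_n,b_n)$
in the cone $T_p$, scaled so that $d(a_n,b_n)=c$. Then
$\ell(b_n)-\ell(a_n)\to c^2$, and $e_p(a_n,b_n)\to c^2$ by Lemma
\ref{operator}. Hence $(\one-e)_p(a_n,b_n)\to0$, and $e_p(a_n+v,b_n)\to0$
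by \eqref{transl}.

Given $\Lambda'$ and $\eta$, fix one of these pairs $(a,b)$ with
$(d_2)_p(a,b)<\eta c$ and $(d_1)_p(a+v,b)<\eta$. Consider the chain
$$0,\ a,\ b,\ a+v,\ b+v,\ \dots,\ b+(m-1)v,\ a+mv,\ mv.$$
Approximate its inner points by vectors tangent to geodesics, and follow
these geodesics for a short time $\tau$. This gives a chain in $X$ from
$\gamma(t)$ to $\gamma(t+m\tau)$. The hypothesis applies to the steps
coming from $(a+jv,b+jv)$. On the other steps we use the constant $M$. As
$\tau\to0$ we obtain
$$m\sigma\le m\Lambda'c+mM\eta+2Md(0,a).$$
Let $m\to\infty$, then $\eta\to0$ and $\Lambda'\to\Lambda(p)$.
\end{proof}

\section{Curvature of the factors}

In this section $X$ is $CAT(1)$ with diameter $\theta_0<\pi/2$. For a given
$q=D^2\in\cP$, angles $\angle_p$ are measured in the cone $T_p/D_p$. They
are the Alexandrov angles in $X/D$.

\begin{lem}\label{angle}
Let $\beta$ be a geodesic of $D$-speed $b$ with $r(t)=D(p,\beta(t))>0$.
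Let $\Lambda$ be continuous. Assume that on small neighborhoods of
$\beta(t)$ in $X$ the map $\log_p$ is $(\Lambda(t)+o(1))$-Lipschitz from
$D$ to $D_p$. Then
$$\angle_p(\beta(0),\beta(1))\le\int_0^1\frac{\Lambda}{r}\sqrt{b^2-r'^2}\,dt.$$
\end{lem}

\begin{proof}
The direction from $p$ to $\beta(t)$ is a Lipschitz curve. We bound its
speed at a point $t$ where $r$ is differentiable. Call the points
$\beta(t)$ and $\beta(t+\varepsilon)$ $z$ and $z'$, in such an order that
$D(p,z)\le D(p,z')$. Let $m$ be the point of the geodesic $pz'$ with
$D(p,m)=D(p,z)$. The points $z,z',m$ are $O(\varepsilon)$ apart in $X$.

By \eqref{far} at $m$ we have
$\langle\log_mp,\log_mz\rangle_q\ge-C\varepsilon^2$. The vector $\log_mz'$
is opposite to $\log_mp$ and shorter by a factor $O(\varepsilon)$. So
\eqref{opp} gives $\langle\log_mz',\log_mz\rangle_q\le C\varepsilon^3$.
Now \eqref{near} at $m$ yields
$$q(m,z)\le q(z,z')-q(m,z')+C\varepsilon^3
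=(b^2-r'(t)^2)\varepsilon^2+o(\varepsilon^2).$$
It remains to note that
$2D(p,z)\sin\frac12\angle_p(z,z')=D_p(\log_pz,\log_pm)$.
\end{proof}

By Corollary \ref{loglip} one can always take $\Lambda=K(d(p,\beta))$. The
integral is estimated by Alexandrov's development. If $cr,cb<\pi/2$, then
$$\Omega_c=\int_0^1\frac{K(cr)}{r}\sqrt{b^2-r'^2}\,dt$$
is the angle swept out by a curve of length $b$ in the sphere of curvature
$c^2$ whose distance from the pole is $r(t)$. So the comparison angle
$\omega_c$ at $p$ of the triple $p,\beta(0),\beta(1)$ in this sphere
satisfies
\begin{equation}\label{devel}
\min\{\Omega_c,\pi\}\le\omega_c .
\end{equation}
If $r$ vanishes at an inner point, then $\omega_c=\pi$.

Call $q$ \emph{definite} if $q\ge\lambda\one$ for some $\lambda>0$.

\begin{lem}\label{hess}
Let $q\in\cP$ be definite and $\theta=d(x,p)>0$. For $z$ near $p$,
$$q(x,z)\ge q(x,p)-2\langle\log_px,\log_pz\rangle_q
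+\theta\cot\theta\;q(p,z)-Cd(p,z)^{5/2}.$$
The constant and the size of the neighborhood depend only on $q$ and on a
lower bound for $\theta$.
\end{lem}

\begin{proof}
Put $\varepsilon=d(p,z)$, $R=D(x,p)$ and $c=\theta/R$. Let $\beta$ be the
geodesic from $z$ to $x$. Then $r(t)=tR+O(\varepsilon)$ and
$d(p,\beta(t))=t\theta+O(\varepsilon)$. Hence
$K(d(p,\beta))\le K(cr)+C\varepsilon(r+\varepsilon)$. Moreover
$\int(b-r')=O(\varepsilon)$, so $\int\sqrt{b^2-r'^2}=O(\sqrt\varepsilon)$.
If $r>0$, Lemma \ref{angle} gives
$\angle_p(x,z)\le(1+C\varepsilon^2)\Omega_c+C\varepsilon^{3/2}$. So in all
cases $\angle_p(x,z)\le\omega_c+C\varepsilon^{3/2}$. By the spherical law
of cosines,
\begin{multline*}
q(x,z)=R^2-2RD(p,z)\cos\omega_c\\
+(\cos^2\omega_c+\theta\cot\theta\sin^2\omega_c)\,q(p,z)+O(\varepsilon^3).
\end{multline*}
The claim follows since $\theta\cot\theta\le1$.
\end{proof}

\begin{cor}\label{contr}
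There is $C_1$, depending only on $\theta_0$, such that for all
$D^2\in\cP$ and all geodesics $\gamma,\tilde\gamma$ starting at the same
point,
$$D(\gamma(t),\tilde\gamma(t))\le C_1t\,D(\gamma(1),\tilde\gamma(1)).$$
\end{cor}

\begin{proof}
Put $q=D^2$ and $c_0=\theta_0\cot\theta_0$. If $q$ is definite, Lemma
\ref{hess} and \eqref{opp} show that $q(x,\beta(s))-c_0b^2s^2$ is convex
along each geodesic $\beta$ of $D$-speed $b$. Applying this to
$q+\lambda\one$ with $\lambda\to0$, we get it for all $q\in\cP$.

Let $\gamma,\tilde\gamma$ join $x$ to $y,\tilde y$, let $0<t<1$, and put
$m=\gamma(t)$, $\tilde m=\tilde\gamma(t)$. The function
$\Phi=q(x,\cdot)/t+q(y,\cdot)/(1-t)$ has its minimum at $m$. Hence
$\Phi(\tilde m)-\Phi(m)\ge c_0\,q(m,\tilde m)/(t(1-t))$. Adding the same
inequality for $\tilde y$ and using Corollary \ref{loglip}, we get
\[
c_0\,q(m,\tilde m)/t\le k^q_{m\tilde m}(\tilde y)-k^q_{m\tilde m}(y)
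\le\tfrac\pi2D(m,\tilde m)D(y,\tilde y).\qedhere
\]
\end{proof}

In Lemma \ref{hess} the curvature term sees the length of a geodesic in the
metric $d$ and its variation in the metric $D$. The next lemma exchanges
the two roles.

\begin{lem}\label{second}
Let $q=D^2\in\cP$ be definite, and let $\gamma,\tilde\gamma$ be geodesics
with $D$-speeds $a,b>0$. Put $\delta(t)=D(\gamma(t),\tilde\gamma(t))$ and
$\theta(t)=d(\gamma(t),\tilde\gamma(t))$. Where $\delta>0$ we have
$$\delta\delta''\ge-(a^2+b^2)\,\theta\tan(\theta/2).$$
\end{lem}

\begin{proof}
Fix $t$ and write $p_h=\gamma(t+h)$, $\tilde p_h=\tilde\gamma(t+h)$ for
$h\ge0$. Let $\alpha$ and $\tilde\alpha$ be the angles which the segment
$p_0\tilde p_0$ makes with $\gamma'(t)$ and $\tilde\gamma'(t)$. Then
$r(h)=D(\tilde p_0,p_h)=\delta-ha\cos\alpha+o(h)$. By Lemma \ref{angle}
and Jensen's inequality,
$$\angle_{\tilde p_0}(p_0,p_h)\le hK(\theta)\,a\sin\alpha/\delta+o(h).$$
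So the angle $\psi(h)$ at $\tilde p_0$ between $p_h$ and $\tilde\gamma'(t)$
satisfies
$$r(h)\cos\psi(h)\le\delta\cos\tilde\alpha-ha\cos\alpha\cos\tilde\alpha
+hK(\theta)\,a\sin\alpha\sin\tilde\alpha+o(h).$$
Lemma \ref{hess}, at $p_0$ and at $\tilde p_0$, gives
\begin{align*}
q(p_h,\tilde p_0)&\ge\delta^2-2h\delta a\cos\alpha
+h^2a^2\theta\cot\theta-o(h^2),\\
q(p_h,\tilde p_h)&\ge q(p_h,\tilde p_0)-2hb\,r(h)\cos\psi(h)
+h^2b^2\theta\cot\theta-o(h^2).
\end{align*}
With $\sigma=-a\cos\alpha-b\cos\tilde\alpha$ we conclude that
$\delta(t+h)^2\ge(\delta+h\sigma)^2+h^2P-o(h^2)$, where
\begin{align*}
P&=(\theta\cot\theta-1)(a^2+b^2)+a^2\sin^2\alpha+b^2\sin^2\tilde\alpha
-2K(\theta)ab\sin\alpha\sin\tilde\alpha\\
&\ge(\theta\cot\theta-K(\theta))(a^2+b^2)=-(a^2+b^2)\,\theta\tan(\theta/2).
\end{align*}
The same estimate holds in the backward direction with a coefficient
$\sigma^-$, and $\sigma+\sigma^-\ge0$ by \eqref{opp}. Take square roots
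and add.
\end{proof}

\begin{prop}\label{factor}
For every projection $e=d_1^2$, the space $X/d_1$ satisfies the $CAT(1)$
comparison.
\end{prop}

\begin{proof}
Fix $x$ and consider $g=\log_x:X\to T_x/(d_1)_x$. By Corollary
\ref{loglip} it is $\frac\pi2$-Lipschitz for $d_1$. We claim that at every
$z$ with $r=d_1(x,z)>0$ the hypothesis of Lemma \ref{stairs} holds with
$\Lambda(z)=K(r)$. At the other points we take $\Lambda=\pi/2$.

Let $r<A<\pi/2$ and let $\eta>0$ be small. Let $y,y'$ be $\eta$-close to
$z$, with $\varepsilon=d(y,y')>0$ and $d_2(y,y')\le\eta\varepsilon$. Apply
Lemma \ref{second} to the definite form $q=e+\eta(\one-e)$ and the
geodesics from $x$ to $y$ and $y'$. As $\eta\to0$ we have $a,b\to r$ and
$\theta\to0$. So for small $\eta$ we get $\delta\delta''\ge-A^2\theta^2$.
By Corollary \ref{contr} for $d_2$,
$$\theta(t)\le w(t):=\sqrt{\delta(t)^2+(C_1\eta\varepsilon t)^2}.$$
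Since the Euclidean norm is convex, $w''\ge\delta\delta''/w\ge-A^2w$ where
$\delta>0$. Where $\delta=0$ and $t>0$ we have $w''\ge0$. As $w(0)=0$, the
maximum principle gives $w(t)\le w(1)\sin(At)/\sin A$. Therefore
$$d(g(y),g(y'))\le\limsup_{t\to0}\frac{w(t)}t
\le K(A)\sqrt{1+C_1^2\eta^2}\;\varepsilon,$$
which proves the claim.

By Lemma \ref{stairs}, $g$ is $(K(r)+o(1))$-Lipschitz for $d_1$ on small
balls around $z$. So Lemma \ref{angle} applies to $D=d_1$ with
$\Lambda=K(r)$. By \eqref{devel} with $c=1$, the angles of the image in
$X/d_1$ of any triangle are at most the spherical comparison angles. By
Alexandrov's lemma these images are thin, compare \cite[II.1.7]{BH}.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thmB}]
After rescaling, $\kappa$ is $0$ or $1$. Assume first that $X$ is tame.
Apply Proposition \ref{spectral} to $a(x,y)=d(f(x),f(y))^2$, and let
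$\mu_{x,y}$ be the image of $\nu_{x,y}$ under the square root. Then (1)
holds, and each $d_B^2$ is a projection. Now (2) follows from Proposition
\ref{spectral} if $\kappa=0$ and from Proposition \ref{factor} if
$\kappa=1$. Property (3) is Lemma \ref{stairs} with $e=d_B^2$ and
$\Lambda=0$.

Consider any family of measures with (1)--(3), and put $e_B=d_B^2$. By (2)
this is a form. By \eqref{state}, the form $u=e_B-e_B*e_B$ satisfies
$0\le u\le e_B$ and $u\le\one-e_B$. So $\sqrt u$ is a pseudometric, and
$u=0$ by (3). Thus all $e_B$ are projections, and by additivity
$e_B*e_{B'}=0$ for disjoint $B,B'$. By (1), the form $a$ is a limit in the
norm $|\cdot|$ of sums $\sum\lambda_i^2e_{B_i}$ over partitions of $[0,L]$.
Hence $a^n(x,y)=\int\lambda^{2n}d\mu_{x,y}$ for all $n$, which determines
the measures.

Now let $X$ be $CAT(1)$ with all distances less than $\pi$. Its geodesics
are unique and depend on their endpoints in a locally Lipschitz way. Closed
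balls of radius $<\pi/4$ are tame. The product of forms is computed in
tangent cones, so the measure of a short segment does not depend on the
ball which contains it. It scales quadratically under passing to
subsegments, and this rule defines $\mu_{x,y}$ for all $x,y$. Properties
(1) and (3) are clear.

The proofs of Lemma \ref{strip} and Corollary \ref{triangle} use their
hypotheses only on small triples when $\varepsilon$ is small. So each $d_B$
is a pseudometric on $X$. The same applies to the locally defined function
$\sqrt u$ above, and uniqueness follows as before. Finally, any triangle in
$X$ is swept out by a continuous family of geodesics from one vertex, and
so is subdivided into triangles lying in tame balls. Their images in $X_B$
are thin. Alexandrov's patchwork argument \cite[II.4.9]{BH} shows that the
image of the whole triangle is thin if its perimeter is less than $2\pi$.
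\end{proof}

\begin{proof}[Proof of Corollary \ref{corC}]
Put $d_1=d_B$ and $d_2=d_{[0,L]\setminus B}$. Fix $x$ and consider
$$g(y)=\inf_{z\in X}\big(d_1(z,y)+d_2(z,x)\big).$$
This function is Lipschitz for $d_1$. Given $y,y',z$, extend the geodesic
$yy'$ to a geodesic $yy_n$ which is $n$ times as long. Let $z'$ be the
point with parameter $1/n$ on the geodesic from $z$ to $y_n$. The $CAT(0)$
comparison in $X_B$ gives $d_1(z',y')\le d_1(z,y)$. Moreover
$$d_2(z,z')=d_2(z,y_n)/n\le d_2(y,y')+d_2(z,y)/n.$$
So $g(y')\le g(y)+d_2(y,y')$. By (3), $g$ is constant, equal to $g(x)=0$.
Hence the image of $X$ in $X/d_1\times X/d_2$ is dense. It is complete, so
it is the whole product.

By induction, every finite Borel partition of $[0,L]$ splits $X$. If the
union of the supports of the $\mu_{x,y}$ contains $n$ points, we get $n$
nontrivial geodesically complete factors. This is impossible for $n=2$ if
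$X$ is irreducible. It is impossible for large $n$ if $X$ is proper,
because a fixed unit sphere would contain $n$ points at mutual distance
$\sqrt2$.
\end{proof}

For Theorem \ref{thmA} we need the generalized Hadamard--Cartan theorem of
\cite{AKP}, which is due to Bowditch \cite{Bo} in the locally compact case:
\emph{a complete length space is $CAT(1)$ if and only if it is locally
$CAT(1)$ and every closed curve of length $<2\pi$ is null-homotopic through
closed curves of length $<2\pi$.}

\begin{proof}[Proof of Theorem \ref{thmA}]
The case $\kappa=0$ is in \cite{LS}. Let $\kappa=1$. For $v\in H$ the
function $(v,F)$ has Lipschitz constant $\|v\|$ on every nonempty open set,
by \cite[Corollary 4.3]{LS}. Let $U$ be a closed ball of radius $<\pi/4$,
and consider the form $q(x,y)=\|F(x)-F(y)\|^2$ on $U$. Up to a constant
$k^q_{xy}=(F(y)-F(x),F)$. So \eqref{NU}, applied to short subsegments,
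gives $q*q=q$. Hence $\tilde d^2=\one-q$ is a projection, and $U/\tilde d$
satisfies the $CAT(1)$ comparison by Proposition \ref{factor}.

For $0<\lambda\le1$ consider the metric
$$d_\lambda(x,y)=\sqrt{\tilde d(x,y)^2+\lambda\|F(x)-F(y)\|^2}.$$
We have $\sqrt\lambda\,d\le d_\lambda\le d$, and geodesics of $X$ are
geodesics for $d_\lambda$. So $(X,d_\lambda)$ is complete and geodesic. It
is locally $CAT(1)$, since $(U,d_\lambda)$ is a convex subset of the
product of a $CAT(1)$ space and a Hilbert space.

Take a closed curve of $d_\lambda$-length less than $2\pi$. We shorten it
in the manner of Birkhoff. First replace short arcs by chords, to get a
polygon $x_1,\dots,x_n$ with sides of $d$-length at most $1$. Then slide
all vertices $x_i$ simultaneously to the midpoints of $x_ix_{i+1}$, and
repeat this step. These homotopies do not increase the $d_\lambda$-length,
and the sides keep $d$-length at most $1$. Each step replaces $F(x_i)$ by
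$\frac12(F(x_i)+F(x_{i+1}))$. So all $F(x_i)$ converge to their mean, and
the length of the image of the polygon in $H$ tends to $0$. Since
$d(x,y)\le d_\lambda(x,y)+\|F(x)-F(y)\|$, the polygon eventually has
$d$-length less than $2\pi$. As $X$ is $CAT(1)$, it can then be contracted
through curves whose $d$-length, and hence $d_\lambda$-length, is less than
$2\pi$.

Thus $(X,d_\lambda)$ is $CAT(1)$. Letting $\lambda\to0$, we see that the
image in $Y$ of any triangle of $X$ is thin if it has perimeter less than
$2\pi$. This settles the case $\kappa>0$.

Finally let $\kappa=-1$. If $H=0$, then $Y=X$. Otherwise choose an affine
function $\ell$ with $\|\ell\|=1$. We show that
$|\ell(x)-\ell(y)|=d(x,y)$ for all $x\ne y$, so that $Y$ is a point.
Represent $\ell$ by pairs $(a_n,b_n)$. Contracting a pair towards $y$ does
not decrease the slope of $\ell$ on it, so we may assume $a_n,b_n\to y$.
Put $r=d(x,y)$ and $s_n=d(x,b_n)-d(x,a_n)$, and let $m_n,m_n'$ be the
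midpoints of $xa_n$ and $xb_n$. Comparison with the hyperbolic plane gives
$$(\ell(b_n)-\ell(a_n))^2\le4d(m_n,m_n')^2
\le s_n^2+\frac{d_n^2-s_n^2}{\cosh^2(r/2)}+o(d_n^2).$$
Hence $|s_n|/d_n\to1$. By \cite[Theorem 5.1]{LS} there is a pseudometric
$D$ with $d(z,z')^2=D(z,z')^2+(\ell(z)-\ell(z'))^2$, and
$D(a_n,b_n)=o(d_n)$. Computing $d(x,b_n)^2-d(x,a_n)^2$ from this formula,
we get $2rs_n=2(\ell(y)-\ell(x))\,d_n+o(d_n)$. So $r=|\ell(y)-\ell(x)|$.
\end{proof}

\end{document}
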